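\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\src}{\mathop{\mathsf{src}}}
\newcommand{\tgt}{\mathop{\mathsf{tgt}}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\tfrom}{\twoheadleftarrow}
\newcommand{\conv}{\leftrightarrow^*}
\newcommand{\dconv}{\rightsquigarrow}
\newcommand{\bl}[1]{{\curlyvee}#1}
\newcommand{\nf}[1]{#1{\downarrow}}
\newcommand{\m}[1]{\mathit{#1}}

\begin{document}
\title{Confluence by Critical Pair Analysis Modulo a Terminating Subsystem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Critical Pair Analysis Modulo a Terminating Subsystem}
\institute{}
\maketitle

\begin{abstract}
We strengthen the hot-decreasingness theorem of Hirokawa, Nagele, van Oostrom
and Oyamaguchi for left-linear term rewrite systems. Outer--inner critical
pairs may be closed \emph{modulo} the terminating subsystem, on the inner side
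as well as on the outer side. No further condition is needed if the closing
multisteps are parallel steps. For nested multisteps the unrestricted statement
is false, and we determine exactly which combinations of four natural
relaxations are sound. The criterion uses only ordinary critical pairs and
extends to commutation.

\keywords{Term rewriting \and Confluence \and Commutation \and Decreasing diagrams.}
\end{abstract}

\section{Introduction}

We give a confluence criterion for first-order left-linear term rewrite systems
(TRSs) that properly extends the hot-decreasingness theorem of Hirokawa, Nagele,
van Oostrom and Oyamaguchi~\cite[Theorem~2]{HNOO}. That theorem splits a TRS
into a terminating subsystem $\CC$ and a set of labelled rules, and thereby
unifies the criterion of Knuth and Bendix~\cite{KB} with parallel and
development closedness~\cite{Huet,vO97}. Its main restriction concerns critical
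peaks $s \leftarrow u \to t$ in which $t$ results from the inner step. A
multistep carrying the label of the outer rule may be used to close such a peak,
but it has to start at $t$ itself. One is not allowed to simplify $t$ by $\CC$
first.

In Section~\ref{sec:main} we lift this restriction by introducing
\emph{decreasingness modulo $\CC$}. Theorem~\ref{thm:main} states that it implies
confluence under two side conditions. These are void for hot-decreasing systems,
and also whenever all closing multisteps are parallel. In
Section~\ref{sec:proof} we prove the theorem in a version for commutation of two
systems that share $\CC$; an extension to commutation was anticipated
in~\cite{HNOO}. One would like to dispense with the side conditions altogether.
Section~\ref{sec:sharp} shows that this is impossible: of the sixteen
combinations of the four features that they regulate, every one not admitted by
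the theorem has a counterexample (Theorem~\ref{thm:sharp}).

The proofs of~\cite{Huet,vO97,HNOO} proceed by induction on the amount of overlap
in a peak. This measure does not survive $\CC$-steps on the inner side, since
they may copy redexes that still have to be dealt with. We therefore first move
multisteps to $\CC$-normal forms, in the spirit of the interpretation
method~\cite{Hardin} and of coherence~\cite{JK}. There, an inner redex can be
copied but no longer changed by $\CC$, and copying it is paid for by a
$\CC$-step on the \emph{target} of the multistep. Measuring a parallel step on
its target side goes back to Oyamaguchi and Ohta~\cite{OO}. Where the overlap
measure still works, we follow~\cite{vO97,HNOO}.

Other work obtains liberal closing conditions by inspecting more peaks:
simultaneous critical pairs~\cite{Okui,Felg,Thiemann}, parallel critical
pairs~\cite{ZFM,LDJ}, or nested critical pairs~\cite{DFJL}. Closest to ours
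among the results obtained since~\cite{HNOO} are the compositional criteria of
Shintani and Hirokawa~\cite{SH}, which close parallel critical pairs with the help
of a confluent subsystem. We do not claim to subsume these criteria. Ours needs
ordinary critical pairs only, and it covers a three-rule system on which rule
labelling fails even in its parallel, multistep and compositional forms
(Example~\ref{ex:string}).

For the basic notions of rewriting we refer to~\cite{Terese}. TRSs may be
infinite.

\section{Preliminaries on decreasingness and multisteps}

We fix the form of the decreasing diagrams theorem that we use, and two
operations on multisteps.

\subsubsection{Decreasingness}

Let $\succ$ be a well-founded strict order on a set $I$ of labels. We put
$\bl{k} = \{j \mid k \succ j\}$ and $\bl{l,k} = \bl{l} \cup \bl{k}$.

\begin{theorem}[\textnormal{\cite{vO08}}]\label{thm:dd}
Let $I = I_0 \uplus I_1$ and let $(\to_k)_{k \in I}$ be relations on a set. For
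$J \subseteq I$ let $\Leftrightarrow_J$ be the union of all $\leftarrow_j$ with
$j \in J \cap I_0$ and all $\to_j$ with $j \in J \cap I_1$. If
\[
 {\leftarrow_l \cdot \to_k} \;\subseteq\;
 {\Leftrightarrow^*_{\bl{l}} \cdot \to^=_k \cdot \Leftrightarrow^*_{\bl{l,k}}
  \cdot \leftarrow^=_l \cdot \Leftrightarrow^*_{\bl{k}}}
\]
for all $l \in I_0$ and $k \in I_1$, then $\to_{I_0}$ and $\to_{I_1}$ commute,
that is, ${\Leftrightarrow^*_I} \subseteq {\tto_{I_1} \cdot \tfrom_{I_0}}$.
\end{theorem}

\subsubsection{Multisteps and critical peaks}

All TRSs are left-linear. We represent multisteps by proof
terms~\cite[Chapter~8]{Terese}. For each rule $\varrho\colon \ell \to r$, where
$\ell$ has variables $\vec{x}$, we adjoin a \emph{rule symbol} $\varrho$ of arity
$|\vec{x}|$. A \emph{multistep} $\Phi$ is a term over the extended signature.
Its source $\src\Phi$ and target $\tgt\Phi$ are obtained by reading every
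$\varrho(\vec{x})$ as $\ell$, respectively as $r$. A \emph{redex of $\Phi$} is a
subterm of $\Phi$ headed by a rule symbol. We call $\Phi$ \emph{empty} if it has
no redexes, and \emph{parallel} if none of its redexes properly contains another.

A \emph{pattern} in a term is the set of positions occupied by the function
symbols of an occurrence of a left-hand side, together with the rule. Its least
position is its \emph{root}. Multisteps from a term correspond to sets of
pairwise disjoint patterns in it. Two patterns \emph{overlap} if they intersect.
In that case one contains the root of the other, and by left-linearity their
union consists of the function positions of an occurrence of a linear term $u$,
the source of a critical peak. We always write a critical peak as
$s \leftarrow u \to t$ with the step to $s$ at the root. It is an \emph{overlay}
if the step to $t$ is at the root too, and \emph{outer--inner} otherwise. Overlays
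are counted in both orders, and trivial overlays of a rule with itself are
included.

\paragraph{Replacement.}
Let $\src\Phi = F[u\sigma]$ with $u$ linear and not a variable. Suppose that every
pattern of $\Phi$ is contained in, or disjoint from, the function positions of
this occurrence of $u$. Then $\Phi = E[\Phi_0\theta]$, where $\src\Phi_0 = u$ and
the context $E$ and the substitution $\theta$ may contain rule symbols. For any
multistep $\Xi$ we may form $\Phi' = E[\Xi\theta]$. The following facts are
immediate.
\begin{itemize}
\item $\src\Phi' = F[(\src\Xi)\sigma]$.
\item Any preorder that is closed under contexts and substitutions and relates
  $\tgt\Xi$ to $\tgt\Phi_0$ also relates $\tgt\Phi'$ to $\tgt\Phi$.
\item If $\Phi$ and $\Xi$ are parallel, and $\Phi_0$ is headed by a rule symbol
  or $\Xi$ is empty, then $\Phi'$ is parallel.
\end{itemize}

\paragraph{Contraction.}
We write $\Phi \mapsto \Phi'$ if $\Phi'$ arises by replacing a redex
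$\varrho(\vec{\Phi})$ of $\Phi$ by $r[\vec{x} := \vec{\Phi}]$. This performs the
corresponding step on the source, leaves the target unchanged, and preserves
being parallel. The relation $\mapsto$ terminates, by the recursive path order
that puts rule symbols above function symbols.

\section{Confluence by decreasingness modulo a subsystem}\label{sec:main}

Let $\CC \subseteq \RR$ be terminating and confluent, and let the other rules of
$\RR$ be labelled in $(I,\succ)$. We write $\equiv$ for $\conv_\CC$, and $\nf{t}$
for the $\CC$-normal form of $t$. The multistep relation of the rules with label
$k$ is denoted by $\Rightarrow_k$; it is reflexive. Conversion by $\CC$ together
with the rules whose labels lie in $J$ is denoted by $\conv_J$.

\begin{definition}\label{def:main}
The TRS $\RR$ is \emph{decreasing modulo $\CC$} if every critical peak
$s \leftarrow u \to t$ that involves a labelled rule is given a \emph{closing} of
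the following shape.
\[
\begin{array}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}
\text{\upshape(a)} & s \leftarrow_\CC u \to_k t & \text{outer--inner:} &
  u \equiv t\\[2pt]
\text{\upshape(b)} & s \leftarrow_k u \to_\CC t & \text{of either kind:} &
  u \to^+_\CC \cdot \Rightarrow_k \cdot \conv_{\bl{k}} s\\[2pt]
\text{\upshape(c)} & s \leftarrow_l u \to_k t & \text{outer--inner:} &
  t \equiv \cdot \Rightarrow_l \cdot \conv_{\bl{l}} s\\[2pt]
\text{\upshape(d)} & s \leftarrow_l u \to_k t & \text{overlay:} &
  s \conv_{\bl{l}} \cdot \Rightarrow_k \cdot \conv_{\bl{l,k}} \cdot
  \Leftarrow_l \cdot \conv_{\bl{k}} t
\end{array}
\]
A closing {\upshape(a)} is \emph{tight} if $u \tto_\CC t$, and a closing
{\upshape(c)} is \emph{tight} if its multistep starts at $t$. Other closings
{\upshape(a)} and {\upshape(c)} are \emph{loose}. A label $k$ is \emph{flat} if,
in all closings, the displayed multisteps with label $k$ are parallel.
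\end{definition}

\begin{theorem}\label{thm:main}
A left-linear TRS that is decreasing modulo $\CC$ is confluent, provided that
\begin{itemize}
\item[\upshape(S1)] if a closing {\upshape(a)} for the label $k$ is loose, then
  the multisteps of all closings {\upshape(b)} for $k$ are parallel; and
\item[\upshape(S2)] if a closing {\upshape(c)} for the labels $l,k$ is loose,
  then $l$ and $k$ are flat.
\end{itemize}
\end{theorem}

The initial $\CC$-reduction in (b) is not subject to any side condition. We
postpone the proof to Section~\ref{sec:proof}, and first compare the theorem with
earlier criteria.

The \emph{hot-labelling} of~\cite{HNOO}, for a terminating $\CC$, labels a
multistep by its source if it uses only $\CC$-rules, and otherwise by the set of
the maximal labels of its rules. Terms are compared by $\to^+_\CC$, sets are
compared by the multiset extension of $\succ$, and sets lie above terms. A TRS is
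\emph{hot-decreasing} if its critical peaks have decreasing diagrams of
multisteps for this labelling, subject to the following requirement. If the peak
is outer--inner and its outer step has label $\alpha$, the diagram consists of a
conversion from $s$ with labels below $\alpha$, and a multistep from $t$ with
label at most $\alpha$.

\begin{proposition}\label{prop:hot}
A hot-decreasing TRS is decreasing modulo its terminating subsystem $\CC$, without
loose closings. Hence Theorem~\ref{thm:main} contains
{\upshape\cite[Theorem~2]{HNOO}}.
\end{proposition}
\begin{proof}
Performing the redexes with label $k$ first shows that a multistep with hot-label
at most $\{k\}$ lies in $\Rightarrow_k \cdot \conv_{\bl{k}}$. This yields (d),
tight closings (c), and (b) for outer--inner peaks. For a peak of type (a), the
multistep from $t$ has the label $t$, which is at most $u$; so $u \tto_\CC t$.

A conversion that starts at a proper $\CC$-reduct of $u$ and has labels below $u$
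visits only proper $\CC$-reducts of $u$. This yields (b) for overlays. It also
shows that no step labelled $u$ occurs in the closing of a critical peak of $\CC$
with source $u$. Such peaks are therefore connected below their sources, and
$\CC$ is confluent by the generalised Newman's lemma~\cite{WB}. \qed
\end{proof}

\begin{example}\label{ex:fusion}
Consider streams with a fusion law:
\[
\begin{array}{c}
\varrho_0\colon \m{inc}(x:y) \to \m{s}(x):\m{inc}(y) \qquad
\varrho_1\colon \m{from}(x) \to x:\m{from}(\m{s}(x))\\[2pt]
\varrho_2\colon \m{inc}(\m{from}(x)) \to \m{from}(\m{s}(x))
\end{array}
\]
Take $\CC = \{\varrho_0\}$ and label $\varrho_1,\varrho_2$ by $1 \prec 2$. The only
non-trivial critical pair has the loose closing
\begin{align*}
\m{inc}(x:\m{from}(\m{s}(x)))
 &\to_\CC \m{s}(x):\m{inc}(\m{from}(\m{s}(x)))\\
 &\to_2 \m{s}(x):\m{from}(\m{s}(\m{s}(x)))
 \leftarrow_1 \m{from}(\m{s}(x)).
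\end{align*}
Both labels are flat, so the system is confluent.

It is not hot-decreasing, because no choice of $\CC$ and labels gives a tight
closing. The rule $\varrho_1$ does not terminate and so must be labelled. If
$\varrho_2 \in \CC$, the inner reduct is not a $\CC$-reduct of
$\m{inc}(\m{from}(x))$. If $\varrho_2$ is labelled, a tight closing cannot use it,
as the inner reduct has no $\varrho_2$-redex. The pair would then be joinable in
the orthogonal system $\{\varrho_0,\varrho_1\}$, where one of its sides always
contains $\m{inc}$ and the other never does.
\end{example}

\begin{example}\label{ex:string}
Writing unary symbols as letters, let $\RR$ consist of
\[
 \varrho_1\colon ab \to ba \qquad \varrho_2\colon fb \to bf \qquad
 \varrho_3\colon faa \to faaab
\]
and take $\CC = \{\varrho_1,\varrho_2\}$. The only non-trivial critical peak is
$s = faaabb \leftarrow faab \to faba = t$. It has the closing
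$faab \to^+_\CC bfaa \to bfaaab \equiv s$ of shape (b), so $\RR$ is confluent.

Every conversion from $t$ to $s$ begins with a $\varrho_1$-step, in one direction
or the other. It must also apply $\varrho_3$ forwards, since $s$ is longer than
$t$. In a diagram that is decreasing for a rule labelling, all steps before this
forward $\varrho_3$-step have labels below that of $\varrho_1$. So there is no
such diagram, whether single steps, parallel steps or multisteps are
used~\cite{vO08,ZFM,Felg}. (If each rule has two labels, as in~\cite{SH}, consider
the copy of the peak in which $\varrho_1$ has the smaller one.) As $t$ has no
$\varrho_3$-redex, $\RR$ is not hot-decreasing either.

Passing to a confluent proper subsystem, as in~\cite[Theorem~3]{HNOO}
or~\cite{SH}, does not help. To contain the peak or to close it, the subsystem
has to be $\{\varrho_1,\varrho_3\}$, in which $s$ and $t$ are not joinable.
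Finally, Okui's criterion~\cite{Okui} asks for a reduct of $t$ that is one
multistep away from $s$. Terms of the latter kind begin with $f$ and have length
at least $6$, while reducts of $t$ of that length begin with $b$.
\end{example}

\section{Commutation by alignment}\label{sec:proof}

We derive Theorem~\ref{thm:main} from a two-sided version. Let $\CC$ be
terminating and confluent, let $I = I_0 \uplus I_1$, and let $\RR_k$ be a TRS for
each $k \in I$. Labels in different parts of $I$ are \emph{opposite}. We write
$v \dconv^k_J w$ if there is a conversion from $v$ to $w$ consisting of
\begin{itemize}
\item $\CC$-steps in either direction,
\item forward $\RR_j$-steps with $j \in J$ in the same part as $k$, and
\item backward $\RR_j$-steps with $j \in J$ opposite to $k$.
\end{itemize}
This is a preorder that contains $\equiv$ and is closed under contexts and
substitutions. If $l$ and $k$ are opposite, $\dconv^l_J$ is the converse of
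$\dconv^k_J$. The \emph{directed} closings, for the four types of peaks in
Definition~\ref{def:main}, are
\[
\begin{array}{ll@{\qquad}ll}
\text{(a)} & u \equiv t &
\text{(b)} & u \to^+_\CC \cdot \Rightarrow_k \cdot \dconv^k_{\bl{k}} s\\[3pt]
\text{(c)} & t \equiv \cdot \Rightarrow_l \cdot \dconv^l_{\bl{l}} s &
\text{(d)} & s \dconv^k_{\bl{l}} \cdot \Rightarrow_k \cdot \dconv^k_{\bl{l,k}}
  \cdot \Leftarrow_l \cdot \dconv^k_{\bl{k}} t.
\end{array}
\]
Tight and loose closings, and flat labels, are defined as before.

\begin{theorem}\label{thm:comm}
Let $\CC$ and all $\RR_k$ be left-linear. Suppose that all critical peaks of
types {\upshape(a)} and {\upshape(b)}, and those of types {\upshape(c)} and
{\upshape(d)} with opposite labels, have directed closings satisfying
{\upshape(S1)} and {\upshape(S2)}. Then $\CC \cup \bigcup_{k \in I_0} \RR_k$ and
$\CC \cup \bigcup_{k \in I_1} \RR_k$ commute.
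\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main} from Theorem~\ref{thm:comm}]
Let $I_0$ and $I_1$ be two copies of the given set of labels, and compare copies
as their originals. Each relation $\dconv^k_J$ in a directed closing is then the
corresponding conversion in Definition~\ref{def:main}. Thus $\RR$ commutes with
itself. \qed
\end{proof}

Labelling the two copies differently gives further confluence criteria. For
instance, Toyama's almost parallel closedness~\cite{Toyama} holds modulo $\CC$.

\begin{corollary}
Let $\RR$ be left-linear, let $\CC \subseteq \RR$ be terminating and confluent,
and let $\rightrightarrows$ denote parallel steps of $\RR - \CC$. Then $\RR$ is
confluent if its critical peaks satisfy $s \equiv t$ for type {\upshape(a)},
$\nf{t} \rightrightarrows \cdot \equiv s$ for types {\upshape(b)} and
{\upshape(c)}, and $\nf{t} \rightrightarrows \cdot \equiv \cdot \tfrom_\RR s$ for
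type {\upshape(d)}.
\end{corollary}
\begin{proof}
Take $I_0 = \{0\}$, $I_1 = \{1\}$, $1 \succ 0$ and $\RR_0 = \RR_1 = \RR - \CC$.
The hypotheses give directed closings (a)--(c), and (d) for $l = 1$, $k = 0$. For
$l = 0$, $k = 1$ reverse the closing of the mirrored overlay. Both labels are
flat. \qed
\end{proof}

With the same labels, $\CC = \varnothing$ and tight closings by multisteps, one
recovers almost development closedness~\cite{vO97,KM}.

We now assume the hypotheses of Theorem~\ref{thm:comm}. A \emph{$k$-step} is a
multistep of $\RR_k$, which is required to be parallel if $k$ is flat. So the
multisteps with label $k$ displayed in closings are $k$-steps. A $k$-step $\Phi'$
\emph{covers} a $k$-step $\Phi$ if $\tgt\Phi' \dconv^k_{\bl{k}} \tgt\Phi$. It is a
\emph{proxy} for $\Phi$ if moreover $\src\Phi' \equiv \src\Phi$. Both relations
are preorders. \emph{Normal} means in $\CC$-normal form.

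\subsubsection{Moving steps to normal forms}

Our first aim is to find proxies with normal sources. There are three ways in
which a $\CC$-redex can meet a $k$-step.

\begin{lemma}\label{lem:push}
Let $\Phi$ be a $k$-step and $\gamma$ a $\CC$-pattern in $\src\Phi$.
\begin{enumerate}
\item If $\gamma$ overlaps no pattern of $\Phi$, then $\Phi$ has a proxy $\Phi'$
  with $\src\Phi \to_\CC \src\Phi'$. If in addition no pattern of $\Phi$ has its
  root above $\gamma$, then $\tgt\Phi \to_\CC \tgt\Phi'$ and all redexes of
  $\Phi'$ are redexes of $\Phi$.
\item If $\gamma$ overlaps a pattern of $\Phi$ whose root is strictly below that
  of $\gamma$, then contracting its redex gives a proxy $\Phi'$. If the
  corresponding closing {\upshape(a)} is tight, then
  $\src\Phi \tto_\CC \src\Phi'$.
\item Otherwise $\Phi = E[\Phi_0\theta]$, where $\Phi_0$ is the root step of a
  critical peak of type {\upshape(b)}. If $\Xi$ is the multistep of its closing,
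  then $\Phi' = E[\Xi\theta]$ is a proxy with $\src\Phi \to^+_\CC \src\Phi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\Phi = E[\ell\theta]$, where $\ell \to r$ is the rule of
$\gamma$. Put $\Phi' = E[r\theta]$; then $\tgt\Phi \tto_\CC \tgt\Phi'$. Under the
additional assumption no rule symbol lies above the hole of $E$. So the hole
occurs exactly once in the target of $E$, and the redexes of $\Phi'$ are subterms
of $E$ or of $\theta$.

In the second case the two patterns form a peak of type (a). We have
$\src\Phi = F[u\sigma]$ and $\src\Phi' = F[t\sigma]$, and the targets are equal.

In the third case every pattern of $\Phi$ that overlaps $\gamma$ contains the root
of $\gamma$. Hence there is exactly one, and its union with $\gamma$ is disjoint
from the other patterns of $\Phi$. The claim follows by replacement. \qed
\end{proof}

Call a multistep \emph{reduced} if all its redexes have normal sources. This holds
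in particular if its own source is normal. Write $\Phi > \Phi'$ if
$\Phi \mapsto \Phi'$ or $\tgt\Phi \to_\CC \tgt\Phi'$. This relation is
well-founded, because $\to_\CC$ and $\mapsto$ terminate and $\mapsto$ preserves
targets.

\begin{lemma}\label{lem:reduced}
A reduced $k$-step $\Phi$ whose source is not normal has a proxy $\Phi'$ such
that $\Phi > \Phi'$ and all redexes of $\Phi'$ are redexes of $\Phi$. In
particular, $\Phi'$ is reduced.
\end{lemma}
\begin{proof}
Let $\gamma$ be a $\CC$-pattern in $\src\Phi$. As $\Phi$ is reduced, none of its
patterns has its root at or above the root of $\gamma$. If none overlaps $\gamma$,
use Lemma~\ref{lem:push}(1). Otherwise choose an overlapping pattern with a
topmost root. Its redex is outermost in $\Phi$, since a pattern rooted above it
would also have its root in $\gamma$. Contracting it therefore changes no other
redex, and Lemma~\ref{lem:push}(2) applies. \qed
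\end{proof}

\begin{lemma}[Coherence]\label{lem:coherence}
Every $k$-step has a proxy with a normal source.
\end{lemma}
\begin{proof}
Suppose first that all closings (a) for $k$ are tight. Then each case of
Lemma~\ref{lem:push} decreases $(\src\Phi,\Phi)$ in the lexicographic product of
$\to^+_\CC$ and $\mapsto$, and we conclude by induction.

Otherwise, by (S1), the multisteps of the closings (b) for $k$ are parallel. By
Lemma~\ref{lem:reduced} it suffices to find a reduced proxy for every $k$-step
$\Phi$. By structural induction we may replace those arguments of $\Phi$ that are
not reduced by reduced proxies. This leaves the case
$\Phi = \varrho(\Phi_1,\dots,\Phi_n)$ with all $\Phi_i$ reduced. For such $\Phi$
put $\Phi^\circ = \ell[\vec{x} := \vec{\Phi}]$, where $\ell$ is the left-hand side
of $\varrho$. This is a reduced multistep with the same source as $\Phi$. We use
induction on $(\tgt\Phi^\circ,\Phi^\circ)$, ordered by the lexicographic product
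of $(\to_\CC \cup \rhd)^+$ and $\mapsto$. Here $\rhd$ is the proper superterm
relation, and the first order is well-founded because $\CC$ terminates.

If $\src\Phi$ is normal we are done. Otherwise let $\gamma$ be a $\CC$-pattern in
it. No pattern of $\Phi^\circ$ has its root at or above that of $\gamma$.
\begin{itemize}
\item Suppose that $\gamma$ overlaps no pattern of $\Phi$. Then it lies in the
  source of some $\Phi_i$. Lemma~\ref{lem:push}(1) gives a reduced proxy $\Phi_i'$
  with $\tgt\Phi_i \to_\CC \tgt\Phi_i'$. Replacing $\Phi_i$ by $\Phi_i'$ performs a
  $\CC$-step on $\tgt\Phi^\circ$, so the induction hypothesis applies.
\item Suppose that $\gamma$ overlaps a pattern of $\Phi^\circ$. As in
  Lemma~\ref{lem:reduced}, we may choose one whose redex is outermost in
  $\Phi^\circ$. By Lemma~\ref{lem:push}(2), contracting it in $\Phi$ gives a proxy
  $\Phi'$. Its arguments are reduced and $\Phi^\circ \mapsto \Phi'^\circ$, so the
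  induction hypothesis applies.
\item Suppose that $\gamma$ overlaps only the pattern at the root. By
  Lemma~\ref{lem:push}(3) we have $\Phi = \Phi_0\theta$ and a proxy $\Xi\theta$,
  where $\Xi$ is parallel and $u = \src\Phi_0 \to^+_\CC \src\Xi$. Since
  $\Phi^\circ = u\theta$, all $\theta(x)$ are reduced. Put
  $\tau(x) = \tgt\theta(x)$, and let $\Xi_1,\dots,\Xi_p$ be the redex occurrences
  of $\Xi$. Their arguments are empty, so each $\Xi_j\theta$ has reduced
  arguments, and
  \[
   \tgt\Phi^\circ = u\tau \to^+_\CC (\src\Xi)\tau \unrhd (\src\Xi_j)\tau
   = \tgt\,(\Xi_j\theta)^\circ .
  \]
  By the induction hypothesis we may replace each $\Xi_j\theta$ in $\Xi\theta$ by
  a reduced proxy. All remaining redexes come from $\theta$, so the result is a
  reduced proxy for $\Phi$. If $k$ is flat, then $\theta$ contains no rule
  symbols and the result is parallel. \qed
\end{itemize}
\end{proof}

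\subsubsection{Aligning peaks}

In the next two lemmas $l$ and $k$ are opposite labels, $\Phi$ is an $l$-step and
$\Psi$ is a $k$-step. We call $\Phi,\Psi$ \emph{aligned} if they have the same
source and any two overlapping patterns of $\Phi$ and $\Psi$ have the same root.

\begin{lemma}[Alignment]\label{lem:align}
If $\src\Phi \equiv \src\Psi$, then there are aligned $\Phi',\Psi'$ that cover
$\Phi$ and $\Psi$, respectively.
\end{lemma}
\begin{proof}
We use the following construction. Let $\src\Phi = \src\Psi$, and let a pattern
$\phi$ of $\Phi$ overlap a pattern $\psi$ of $\Psi$ whose root is strictly below
that of $\phi$. Assume that no other pattern of $\Phi$ overlaps $\psi$. Then
$\phi$ and $\psi$ form a peak $s \leftarrow u \to t$ of type (c), with
$\src\Phi = F[u\sigma]$ and $\Phi = E[\Phi_0\theta]$ for its root step $\Phi_0$.
Let $\Xi$ be the multistep of the closing. Put $\Phi_1 = E[\Xi\theta]$, and let
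$\Psi \mapsto \Psi_1$ contract the redex of $\psi$. Then $\Phi_1$ covers $\Phi$,
$\Psi_1$ covers $\Psi$, and
\[
 \src\Phi_1 = F[(\src\Xi)\sigma] \equiv F[t\sigma] = \src\Psi_1 ,
\]
with equality if the closing is tight. We say that $\phi$ \emph{absorbs} $\psi$.
By (S2) there are two cases, each of which is symmetric in $l$ and $k$.

\medskip\noindent
\emph{Case 1: $l$ and $k$ are flat.}
By Lemma~\ref{lem:coherence} we may assume that $\Psi$ is reduced. Let $m$ bound
the sizes of the sources of its redexes. We prove the claim for all reduced
$\Psi$, all $\Phi$ and both orders of $l,k$, by induction on $m$ and then on
$\Psi$ with respect to $>$.

If $\src\Psi$ is not normal, use Lemma~\ref{lem:reduced} and the inner induction
hypothesis. So let $\src\Psi$ be normal. By Lemma~\ref{lem:coherence} and
confluence of $\CC$ we may assume $\src\Phi = \src\Psi$, and then $\Phi$ is reduced
as well.

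Suppose that a pattern $\phi$ of $\Phi$ overlaps a pattern $\psi$ of $\Psi$ with a
strictly lower root. As $\Phi$ is parallel, $\phi$ can absorb $\psi$. As $\Psi$ is
parallel, all redexes of $\Psi_1$ are redexes of $\Psi$. Since $\Psi > \Psi_1$,
the inner induction hypothesis applies to $\Phi_1,\Psi_1$.

If there is no such pair, let $q_1,\dots,q_n$ be those roots of patterns of
$\Psi$ that lie strictly above the root of some pattern of $\Phi$. Both steps are
parallel. Hence the $q_j$ are pairwise parallel, no pattern of $\Phi$ is rooted at
or above $q_j$, and no pattern of $\Psi$ is rooted strictly above $q_j$. Thus
$\Phi|_{q_j}$ and $\Psi|_{q_j}$ are steps with a common source of size at most
$m$. The redexes of the reduced step $\Phi|_{q_j}$ have sources of size less than
$m$. By the outer induction hypothesis, with $l$ and $k$ exchanged,
$\Phi|_{q_j}$ and $\Psi|_{q_j}$ are covered by aligned steps. Putting these at the
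positions $q_j$ gives parallel steps $\Phi',\Psi'$ with a common source that cover
$\Phi,\Psi$. They are aligned, since every overlap with distinct roots lay at or
below some $q_j$.

\medskip\noindent
\emph{Case 2: all closings {\upshape(c)} for $l,k$ and for $k,l$ are tight.}
Here we remove innermost overlaps, as in~\cite{vO97,HNOO}. By
Lemma~\ref{lem:coherence} we may assume $\src\Phi = \src\Psi$. Call an overlapping
pair of patterns of $\Phi$ and $\Psi$ \emph{settled} if they have the same root
and neither overlaps a further pattern of $\Phi$ or $\Psi$. We use induction on the
number of positions that lie in the intersection of an unsettled pair.

If $\Phi,\Psi$ are not aligned, choose overlapping patterns $\phi,\psi$ with
distinct roots such that the lower root $q$ has maximal length. By symmetry, let
$q$ be the root of the pattern $\psi$ of $\Psi$. By maximality, no pattern rooted
strictly below $q$ meets $\phi \cup \psi$, and all overlapping pairs of such
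patterns are settled. In particular $\phi$ can absorb $\psi$, giving
$\Phi_1,\Psi_1$ with a common source. The position $q$ is counted for $\Phi,\Psi$.
It remains to see that a position counted for $\Phi_1,\Psi_1$ is not at or below
$q$, and was counted before.

At or below $q$, the patterns of $\Psi_1$ lie in copies of the subterms $x\sigma$,
for variables $x$ of $u|_q$. In each copy both $\Phi_1$ and $\Psi_1$ have exactly
the patterns that $\Phi$ and $\Psi$ had in $x\sigma$, because the patterns of
$\Xi$ occupy only function positions of $t$. So all overlapping pairs there are
settled.

At all other positions the patterns of $\Psi$ are unchanged, and those of $\Phi$
change only within $\phi$. Hence such a position that belongs to patterns of both
$\Phi_1$ and $\Psi_1$ belonged to patterns of both $\Phi$ and $\Psi$. If that pair
was settled, it met neither $\phi$ nor the positions at or below $q$, so it is
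still present and settled. \qed
\end{proof}

Aligned peaks are closed by vertical composition, again as in~\cite{HNOO}.

\begin{lemma}\label{lem:close}
If $\Phi,\Psi$ are aligned, then there are an $l$-step $\Phi^*$ and a $k$-step
$\Psi^*$ with
\begin{equation}\label{eq:close}
 \tgt\Phi \dconv^k_{\bl{l}} \src\Psi^*, \qquad
 \tgt\Psi^* \dconv^k_{\bl{l,k}} \tgt\Phi^*, \qquad
 \src\Phi^* \dconv^k_{\bl{k}} \tgt\Psi .
\end{equation}
Moreover, $\Phi^*$ is empty if $\Phi$ is, and $\Psi^*$ is empty if $\Psi$ is.
\end{lemma}
\begin{proof}
We use induction on the common source; the case of a variable is trivial. If
neither step has a pattern at the root, let $u = f(\vec{x})$ for the head symbol
$f$. Otherwise let $u$ be the linear term given by the union of the one or two
patterns at the root. By alignment all other patterns avoid the function positions
of $u$. So $\Phi = \Phi_0\theta$ and $\Psi = \Psi_0\eta$, where each of
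$\Phi_0,\Psi_0$ is empty or a single root step from $u$, and
$\theta(x),\eta(x)$ are aligned for every variable $x$ of $u$. The induction
hypothesis provides $\theta^*(x)$ and $\eta^*(x)$. On other variables let
$\theta^*$ and $\eta^*$ be the identity.

If $\Phi_0$ and $\Psi_0$ are both non-empty, their closing (d) provides
$\Phi_0^*,\Psi_0^*$ satisfying~\eqref{eq:close} for $\Phi_0,\Psi_0$. If $\Psi_0$ is
empty, take $\Phi_0^* = \Phi_0$ and $\Psi_0^* = \tgt\Phi_0$, and symmetrically if
$\Phi_0$ is empty. Now $\Phi^* = \Phi_0^*\theta^*$ and $\Psi^* = \Psi_0^*\eta^*$
satisfy~\eqref{eq:close}, as the three relations are preorders closed under
contexts and substitutions. Emptiness is clearly inherited. If $l$ is flat, then
$\Phi_0$ is empty or all $\theta(x)$ are. The same then holds for $\Phi_0^*$ and
$\theta^*$, so $\Phi^*$ is parallel. The argument for $\Psi^*$ is the same. \qed
\end{proof}

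\begin{proof}[of Theorem~\ref{thm:comm}]
For normal terms $v,w$ put $v \rightarrowtail_k w$ if there is a $k$-step $\Phi$
with $\src\Phi = v$ and $\nf{(\tgt\Phi)} = w$. Define $\Leftrightarrow_J$ from
these relations as in Theorem~\ref{thm:dd}. We claim that, for downward closed $J$
and $k \in I_1$,
\begin{equation}\label{eq:proj}
 v \dconv^k_J w \quad\text{implies}\quad \nf{v} \Leftrightarrow^*_J \nf{w} .
\end{equation}
For $k \in I_0$ this amounts to the same statement with the converse of
$\Leftrightarrow^*_J$. As $\CC$-steps do not change normal forms, it suffices to
treat a single $\RR_j$-step from $v$ to $w$, which we do by induction on $j$. By
Lemma~\ref{lem:coherence} there is a $w'$ with
$\nf{v} \rightarrowtail_j \nf{w'}$ and $w' \dconv^j_{\bl{j}} w$. The induction
hypothesis applies to each step of the latter conversion. This gives
$\nf{v} \Leftrightarrow^*_J \nf{w}$ if $j \in I_1$, and
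$\nf{w} \Leftrightarrow^*_J \nf{v}$ if $j \in I_0$, as required.

Now consider a peak $\leftarrowtail_l \cdot \rightarrowtail_k$ with $l \in I_0$
and $k \in I_1$, given by $\Phi$ and $\Psi$. Lemma~\ref{lem:align} yields aligned
$\Phi',\Psi'$ with $\tgt\Phi \dconv^k_{\bl{l}} \tgt\Phi'$ and
$\tgt\Psi' \dconv^k_{\bl{k}} \tgt\Psi$. So the steps $\Phi^*,\Psi^*$ that
Lemma~\ref{lem:close} gives for $\Phi',\Psi'$ satisfy~\eqref{eq:close} for
$\Phi,\Psi$ too. Replacing $\Phi^*,\Psi^*$ by proxies preserves~\eqref{eq:close},
so by Lemma~\ref{lem:coherence} we may assume that their sources are normal. Then
\eqref{eq:proj} gives
\[
 \nf{(\tgt\Phi)} \Leftrightarrow^*_{\bl{l}} \cdot \rightarrowtail_k \cdot
 \Leftrightarrow^*_{\bl{l,k}} \cdot \leftarrowtail_l \cdot
 \Leftrightarrow^*_{\bl{k}} \nf{(\tgt\Psi)} .
\]
Hence Theorem~\ref{thm:dd} applies to the relations $\rightarrowtail_k$.

Finally, let a term reduce to $v$ in the first system of the theorem and to $w$ in
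the second. By~\eqref{eq:proj} we have $\nf{v} \Leftrightarrow^*_I \nf{w}$, and
therefore
\[
 v \tto_\CC \nf{v} \rightarrowtail^*_{I_1} \cdot \leftarrowtail^*_{I_0} \nf{w}
 \tfrom_\CC w .
\]
This is the required valley, because
${\rightarrowtail_k} \subseteq {\tto_{\CC \cup \RR_k}}$. \qed
\end{proof}

\section{Non-confluence by nested closings}\label{sec:sharp}

The conditions (S1) and (S2) regulate four features of
Definition~\ref{def:main}:
\begin{center}
\begin{tabular}{l@{\ }l@{\qquad}l@{\ }l}
$\mathsf{L_a}$: & loose closings (a), &
$\mathsf{N_b}$: & non-parallel multisteps in (b),\\
$\mathsf{L_c}$: & loose closings (c), &
$\mathsf{N_{cd}}$: & non-parallel multisteps in (c) or (d).
\end{tabular}
\end{center}
Call a set $X$ of features \emph{sound} if every left-linear TRS that is
decreasing modulo a subsystem, with closings that use only features in $X$, is
confluent.

\begin{theorem}\label{thm:sharp}
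A set of features is sound if and only if it is contained in one of
$\{\mathsf{L_a},\mathsf{L_c}\}$, $\{\mathsf{L_a},\mathsf{N_{cd}}\}$ and
$\{\mathsf{N_b},\mathsf{N_{cd}}\}$.
\end{theorem}

The proof rests on two examples. Both are built around Kleene's example of a
locally confluent system that is not confluent~\cite[Chapter~1]{Terese}. They
disguise two consecutive steps as a single step from a convertible term.

\begin{example}\label{ex:small}
Let $\RR$ be the union of
\begin{align*}
\mathcal{K} &= \{a \to a',\ a \to n,\ n \to a,\ n \to b,\ b \to n,\ b \to b',\
  g(x) \to x\},\\
\mathcal{G} &= \{g(a) \to n,\ g(b) \to n,\ g(n) \to n\},\\
\mathcal{D} &= \{g(a') \to g(a),\ g(b') \to g(b)\}.
\end{align*}
It is not confluent, since $n$ has the two normal forms $a'$ and $b'$. We list the
non-trivial critical peaks up to the symmetry between $a$ and $b$.

First take $\CC = \mathcal{G} \cup \mathcal{D}$, which is terminating and
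orthogonal, and give all of $\mathcal{K}$ one label. Closings (a) exist because
$g(v) \equiv n$ for each of the five constants $v$. The closings (b) are
$g(v) \to_\CC n \to^= v$ for $v \in \{a,b,n\}$, and
$g(a') \to_\CC g(a) \Rightarrow a'$. The last multistep is not parallel. There are
no peaks of type (c). The overlays are closed by $a \to n \leftarrow b$ and
$n \equiv g(a') \to a'$. Only $\mathsf{L_a}$ and $\mathsf{N_b}$ are used.

Next take $\CC = \mathcal{D}$, and label $\mathcal{G}$ by $1$ and $\mathcal{K}$ by
$2 \succ 1$. There are no peaks of type (a), and the only closing (b) is
$g(a') \to_\CC g(a) \Rightarrow_2 a'$. A peak of type (c) has $s = n$ and
$t = g(v)$ for a constant $v$, and is closed by $g(v) \to^=_\CC \cdot \to_1 n$.
The overlays of $g(x) \to x$ with $\mathcal{G}$ are closed by $n \to_2^= v$. The
others are closed by $a \to_2 n \leftarrow_2 b$ and
$n \leftarrow_1 g(a) \leftarrow_\CC g(a') \to_2 a'$. Only $\mathsf{L_c}$ and
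$\mathsf{N_b}$ are used.
\end{example}

\begin{example}\label{ex:large}
We construct an infinite TRS that uses only $\mathsf{L_c}$ and $\mathsf{N_{cd}}$.
It has constants $e,c_1,c_2$, unary symbols $f_1,f_2,g$ and ternary symbols $h,m$.
Throughout, $i,j \in \{1,2\}$. We abbreviate $p_i = f_i(e)$ and
$q_i = h(g(p_i),g(p_i),g(p_i))$. Let $\CC$ consist of
\[
\begin{array}{c}
 g(c_i) \to q_i \qquad h(e,e,e) \to e\\[2pt]
 m(c_i,c_i,x) \to c_i \qquad m(c_i,x,c_i) \to c_i \qquad m(x,c_i,c_i) \to c_i .
\end{array}
\]
Each $\CC$-step decreases the number of occurrences of $c_1,c_2$, or preserves it
and decreases the size. All critical pairs of $\CC$ are trivial. So $\CC$ is
terminating and confluent.

Let $M$ be the set of terms built with $m$ from the leaves $p_1,p_2,c_1,c_2$, and
let $U = \{w \in M \mid \nf{w} \notin \{c_1,c_2\}\}$. Let $\lessdot$ be the least
relation such that
\[
 x \lessdot f_1(x) \qquad g(x) \lessdot x \qquad e \lessdot w \qquad
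 q_i \lessdot c_i
\]
for all variables $x$ and all $w \in U$, and such that
$h(P_1,P_2,P_3) \lessdot m(Q_1,Q_2,Q_3)$ whenever $P_r \lessdot Q_r$ for
$r = 1,2,3$. The labelled rules, with $2 \succ 1$, are
\[
 g(w) \to_1 e \ \ (w \in U) \qquad p_i \to_2 c_i \qquad
 f_i(P) \to_2 Q \ \ (P \lessdot Q,\ P \text{ linear}).
\]
The system is not confluent, as $c_1 \leftarrow p_1 \to p_2 \to c_2$ and $c_1,c_2$
are normal forms.

Let $\hookrightarrow$ denote $\conv_{\{1\}} \cdot \Rightarrow_2 \cdot \equiv$. This
relation is reflexive, and it can be applied simultaneously in all arguments of a
function symbol. We have
\begin{equation}\label{eq:virtual}
 w \hookrightarrow c_j \quad\text{for all $w \in U$ and $j \in \{1,2\}$.}
\end{equation}
Indeed, $p_i \equiv f_i(h(e,e,e)) \tfrom_1 f_i(q_j) \equiv f_i(g(c_j)) \to_2 c_j$.
If $w = m(w_1,w_2,w_3) \in U$, then at most one argument is $\equiv c_{3-j}$. The
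other two are $\equiv c_j$ or lie in $U$, so~\eqref{eq:virtual} follows by
induction.

We now go through the critical peaks, writing $P[\,]$ and $Q[\,]$ for
corresponding positions of $P$ and $Q$.
\begin{itemize}
\item[(a)] There are none, because $e$ and $c_i$ are normal forms.
\item[(b)] A $\CC$-step in $g(w)$ gives $g(w')$ with $w' \in U$, and
  $g(w') \to_1 e$. In $f_i(P)$ a $\CC$-rule can overlap in two ways. If it
  instantiates a subterm $g(x)$ to $g(c_j)$, then
  $t = f_i(P[q_j]) \to_2 Q[c_j] = s$. If it instantiates a subterm to $h(e,e,e)$,
  then $s = Q[w]$, where $w = m(w_1,w_2,w_3)$ and $w_1,w_2,w_3 \in U$. Hence
  $w \in U$ and $t = f_i(P[e]) \to_2 s$. All these closings use single steps.
\item[(c)] If the outer rule is $g(w) \to e$, then $t = g(w')$ with $w' \in M$.
  Either $w' \in U$ and $t \to_1 e$, or
  $t \equiv q_j \Rightarrow_1 h(e,e,e) \equiv e$ for some $j$.

  Now let the outer rule be $f_i(P) \to Q$. If the inner step instantiates a
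  subterm $g(x)$ to $g(w)$, then $t = f_i(P[e]) \to_2 Q[w] = s$. Otherwise it
  rewrites one argument, say the first, of a subterm $q_j$ that corresponds to
  $c_j$ in $Q$. So $t = f_i(P[h(t',g(p_j),g(p_j))])$ for some $t'$. Apply the root
  rule given by $h(x,g(y),g(z)) \lessdot m(f_1(x),y,z)$, with two steps
  $p_j \to c_j$ nested in it. This gives
  $t \Rightarrow_2 Q[m(f_1(t'),c_j,c_j)] \to_\CC Q[c_j] = s$.
\item[(d)] In a non-trivial overlay both rules have label $2$, so it suffices to
  show $s \hookrightarrow \cdot \hookleftarrow t$. An overlay with $p_i \to c_i$
  gives a pair $(c_i,w)$ with $w \in U$, to which~\eqref{eq:virtual} applies.

  For rules $f_i(P) \to Q$ and $f_i(P') \to Q'$ with $P\mu = P'\mu$, we treat
  $(Q\mu,Q'\mu)$ by induction on the derivations of $P \lessdot Q$ and
  $P' \lessdot Q'$, up to symmetry. If $P$ is a variable, then
  $Q\mu = f_1(P'\mu) \to_2 Q'\mu$. If both are derived by the clause for $g(x)$, or
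  both by that for $q_j$, then $Q\mu = Q'\mu$. If $P = P' = e$,
  use~\eqref{eq:virtual}. If both are derived by the clause for $h$, use the
  induction hypothesis in each argument. In the remaining case $P = q_j$,
  $Q = c_j$ and $Q'\mu = m(t_1,t_2,t_3)$, with each $t_r$ equal to $p_j$ or
  $f_1(g(p_j))$. Then $Q'\mu \Rightarrow_2 m(c_j,c_j,c_j) \to_\CC c_j$.
\end{itemize}
\end{example}

\begin{proof}[of Theorem~\ref{thm:sharp}]
For each of the three sets, (S1) and (S2) hold automatically, so
Theorem~\ref{thm:main} gives soundness. A set contained in none of them includes
$\{\mathsf{L_a},\mathsf{N_b}\}$, $\{\mathsf{L_c},\mathsf{N_b}\}$ or
$\{\mathsf{L_c},\mathsf{N_{cd}}\}$. These are unsound by Examples~\ref{ex:small}
and~\ref{ex:large}. \qed
\end{proof}

\begin{remark}
Two further relaxations fail even when all labels are flat.

First, confluence of $\CC$ without termination is not enough.
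Following~\cite[Example~8]{HM}, let $\CC$ consist of $f(a,a) \to b$,
$f(c,x) \to f(x,x)$ and $f(x,c) \to f(x,x)$, and add the labelled rule $a \to c$.
Closings (a) exist, but the reducts $b$ and $f(c,c)$ of $f(a,a)$ are not joinable.

Second, the inner step cannot be allowed to reappear in (a), as in
$s \to^=_k \cdot \equiv t$. Give one label to $a \to b$, $b \to a$, $a \to a'$ and
$b \to b'$. For constants $v,w$ let $\CC$ rewrite $f(v,w)$ to $b$, $a$ or $a'$,
according as none, one or both of $v,w$ equal $a'$. Let it treat $g(v,w)$
likewise, with the roles of $a$ and $b$ exchanged. Every peak of type (a) then has
the relaxed shape. The overlays are closed by
$b \equiv f(a,a) \Rightarrow f(a',a') \equiv a'$ and its counterpart for $g$. Yet
$a$ has two normal forms.
\end{remark}

\section{Conclusion and future work}

We have extended hot-decreasingness to closings modulo the terminating subsystem
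and to commutation, and classified the sound combinations of loose closings and
nested multisteps. We have not implemented the criterion.

Theorem~\ref{thm:sharp} concerns features that are allowed or forbidden for a
whole system, and it leaves some finer questions open. We do not know whether
(S2) needs to constrain the closings of overlays, or the outer label $l$. Nor do
we know whether Example~\ref{ex:large} can be replaced by a finite system. Our
closings keep Huet's direction, from the inner reduct to the outer one, so the
problem of reversing that direction~\cite{RTA13} is not addressed here. The
extension to higher-order systems suggested in~\cite{HNOO} would need a new
argument for flat labels, since residuals of parallel redexes can be nested there.

\end{document}
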